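\documentclass[twoside,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title[Self-shrinkers of high genus]{Non-compact self-shrinkers of high genus: A construction without unbalancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kapouleas--Kleene--M\o{}ller and Nguyen that the shrinking sphere and a plane through its center can be desingularized to embedded self-shrinkers of every large genus $g$, with $4g+4$ symmetries and one non-flat conical end.

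The initial surface is given by Scherk's equation, read in logarithmic spherical coordinates. Because inversion in the shrinking sphere is nearly an isometry of the Gaussian metric, this surface is accurate enough to be corrected by the contraction principle. No family of initial surfaces and no cokernel appear, and the analysis uses only the maximum principle and textbook interior estimates.
\end{abstract}

\maketitle

\section{Introduction}

A surface in $\R^3$ is a self-shrinker if $H=\frac12X\cdot\nu$, or equivalently if it is minimal in the Gaussian metric $e^{-|X|^2/4}\delta_{ij}$. By the work of Huisken \cite{Hu}, such surfaces model the singularities of mean curvature flow. Two examples are a plane through the origin and the sphere of radius $2$. On numerical evidence, Ilmanen \cite{Il} predicted self-shrinkers resembling the union $\mathcal C$ of these two, with a ring of handles in place of the intersection circle. They were constructed for large genus by Kapouleas, Kleene and M\o{}ller \cite{KKM}, and independently by X.\,H.~Nguyen \cite{Ng}.

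We give a new proof of the main theorem of \cite{KKM}.

\begin{theorem}\label{main}
For each sufficiently large integer $g$ there is a smooth, complete, embedded, orientable surface $\Sigma_g\subseteq\R^3$ such that:
\begin{itemize}
\item[(i)] $\Sigma_g$ is a self-shrinker and has genus $g$.
\item[(ii)] A dihedral group of order $4g+4$ preserves $\Sigma_g$.
\item[(iii)] $\Sigma_g$ has exactly one end, and $\R^3\setminus\Sigma_g$ has two components.
\item[(iv)] Outside a ball, $\Sigma_g$ is the graph over the plane of a function $c(\theta)r+O(r^{-1})$, in polar coordinates. The function $c$ is smooth and not identically zero, and its graph over the unit circle has the symmetries in {\rm(ii)}.
\item[(v)] As $g\to\infty$, $\Sigma_g\to\mathcal C$ locally smoothly away from the intersection circle. There is an absolute constant $C$ such that, for all $R>0$, each point of $\Sigma_g\cap B_R$ is within $CR/g$ of $\mathcal C$, and each point of $\mathcal C\cap B_R$ is within $CR/g$ of $\Sigma_g$. Moreover, if $|R-2|\geq 2/g$, the Hausdorff distance satisfies
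\begin{equation}\label{haus}
d_H\big[\Sigma_g\cap B_R,\ \mathcal C\cap B_R\big]\leq CR/g .
\end{equation}
\end{itemize}
\end{theorem}

For a fixed ball of radius $R\neq2$, the last condition excludes only finitely many $g$, and these can be absorbed into the constant. The radius $R=2$ is not singled out in \cite{KKM}, but it has to be. The sphere is then the boundary of the open ball $B_2$, and \eqref{haus} fails for every family as in the theorem (Remark \ref{R2}). Our proof also shows that $\Sigma_g$ is a normal graph of height $O(g^{-3})$, on compact sets, over an explicit surface, and that $c$ has exactly $2g+2$ zeros.

The proofs in \cite{KKM} and \cite{Ng} follow Kapouleas's desingularization method \cite{Ka}. The Scherk surface that supplies the handles carries a bounded Jacobi field, and the linearized equation is solved only modulo a corresponding cokernel. To cancel the cokernel, the Scherk surface is unbalanced by a parameter, which requires a family of rotationally symmetric self-shrinking caps. The linear problem is solved on each piece, with special spaces of asymptotically conical functions on the end. The solutions are patched by an iteration, and Schauder's fixed point theorem finishes the proof.

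Two other approaches now give examples of every genus. Buzano, H.\,T.~Nguyen and Schulz \cite{BNS} use equivariant min-max theory; their theorems give $2g+2$ symmetries and convergence to $\mathcal C$ without a rate. Hoffman, Mart\'in and White \cite{HMW} obtain such surfaces as blow-ups of mean curvature flows, using among other things the multiplicity one theorem of Bamler and Kleiner \cite{BK}.

Our proof is a gluing construction with a single initial surface. On it the linearized operator is invertible, and we prove this for the whole surface at once. The unbalancing, the family of caps, the cokernel, the patching and the cone spaces are all dispensed with. We use no theorem about self-shrinkers.

Several ingredients are borrowed. The symmetry group, the exponential radial coordinate, the use of barriers on planar sectors, and the role of the fact that $4$ is not an eigenvalue of the unit sphere are all in \cite{KKM}, and Nguyen's construction has much in common with it. Jacobi fields on Scherk's surface are found through the Gauss map, as in \cite{MR,Ka}. Converting the equation on the end into a heat equation is an idea of \cite{KKM}, developed in \cite{BW,CS}. Proving uniform linear estimates by contradiction is a standard device in gluing problems; see for instance \cite{MP}. Kapouleas and Wiygul \cite{KW} avoid a cokernel by imposing exact symmetries which remove the Jacobi fields. The corresponding symmetry is not exact in our problem, and the main observation of this paper is that it holds to high enough order.

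\section{Overview of the paper}

Let $k=g+1$ and $\tau=1/k$, and enlarge the picture so that the handles have unit size. In coordinates given by logarithmic radius, latitude and longitude, the Gaussian metric is flat up to second order along the intersection circle. Scherk's surface, placed in these coordinates, therefore has an error $E$ of size $\tau^2$, compared with $\tau$ in \cite{KKM,Ng}.

The linearized operator $L$ has one nearly degenerate direction, the dilation field $\phi$, in which its inverse loses a factor $\tau^{-1}$. The component of $E$ along $\phi$ gains a factor $\tau$, because the leading term of $E\phi$ is odd under an inversion of the initial surface. Hence $L^{-1}E$ has size $\tau^2$. On a ball of that radius, $L^{-1}$ composed with the nonlinear terms has Lipschitz constant $C\tau^{-1}\tau^2$, and the contraction principle applies.

Sections 3 and 4 fix notation and record the equation. The initial surface is defined in Section 5, and its error is estimated in Section 6. In Section 7 we invert $L$, using two barriers and two test functions. Section 8 treats the nonlinear terms, and Section 9 completes the proof.

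\section{Notation and conventions}

We write $X=(X_1,X_2,X_3)$ for the position vector, $r=|X|$, and $B_R$ for the open ball of radius $R$ about the origin. Let $\mathcal P=\{X_3=0\}$ and $\mathcal S=\{r=k\}$. Away from the vertical axis we use coordinates $(x,y,z)$, with $|y|<\pi k/2$ and $z\in\R/2\pi k\Z$, defined by
\[
X=ke^{\tau x}\,(\cos\tau y\cos\tau z,\ \cos\tau y\sin\tau z,\ \sin\tau y).
\]
Thus $\mathcal S=\{x=0\}$, $\mathcal P=\{y=0\}$, and the Euclidean metric is $e^{2\tau x}h$, where
\[
h=dx^2+dy^2+\cos^2(\tau y)\,dz^2 .
\]
We assign $x=-\infty$ to the origin, and set
\[
d=\min\{\max(|x|,|y|),\,k\},\qquad \rho=e^{-d/2}+\tau^2 .
\]

Constants $C$ do not depend on $k$. The number $a$ is a large constant, also independent of $k$, and $k$ is taken large in terms of $a$. In Sections 5--8, $O(w)$ denotes a smooth quantity whose derivatives of each order $j\geq0$ are bounded by $C_jw$. We fix $\alpha\in(0,1)$. H\"older seminorms are taken over pairs of points at distance at most $1$.

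We use the maximum principles, the interior $W^{2,p}$ and Schauder estimates, and the Fredholm alternative, as found in \cite{GT,Li}. The parabolic Schauder estimate reads
\begin{equation}\label{schauder}
\|w\|_{C^{2+\alpha,1+\alpha/2}(Q_1)}\leq C\Big(\|(\Delta-\partial_t)w\|_{C^{\alpha,\alpha/2}(Q_2)}+\sup_{Q_2}|w|\Big),
\end{equation}
where $Q_s=\{|p-p_0|<s\}\times(t_0-s^2,t_0]$. The norm on the left is the sum of the $C^{\alpha,\alpha/2}$ norms of $w$, $\nabla w$, $\nabla^2w$ and $\partial_tw$.

\section{The self-shrinker equation}

After dilation by $k/2$, the self-shrinker equation becomes
\[
H-2\tau^2X\cdot\nu=0,\qquad H=\operatorname{div}\nu,
\]
and $\mathcal S$ and $\mathcal P$ are solutions. Let $M$ be any oriented surface. Denote by $\F(u)$ the left side evaluated on the normal graph $M_u=\{X+u\nu\}$, and put $E=\F(0)$. The first variations of $H$ and $X\cdot\nu$ are $-\Delta u-|A|^2u$ and $u-X\cdot\nabla u$. So we may write
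\begin{equation}\label{expand}
\F(u)=E-Lu+Q(u),\qquad Lu=\Delta u+|A|^2u-2\tau^2(X\cdot\nabla u-u),
\end{equation}
where $Q$ vanishes to second order at $u=0$. The operator $L$ is symmetric with respect to $d\mu=e^{-\tau^2r^2}dA$. On $\mathcal S$ it equals $\tau^2(\Delta_{\Sph^2}+4)$, where $\Sph^2$ is the unit sphere.

The following identities are familiar when $E=0$; compare \cite{CM}.

\begin{lemma}\label{identities}
Let $\phi=\tau X\cdot\nu$. Then
\[
L\phi=4\tau^2\phi+\tau(E+X\cdot\nabla E),\qquad LX_3=|A|^2X_3-E\nu_3 .
\]
\end{lemma}

\begin{proof}
On $\lambda M$ the left side of the equation is $\lambda^{-1}H-2\lambda\tau^2X\cdot\nu$. Its derivative at $\lambda=1$ is $-E-4\tau^2X\cdot\nu$. Splitting the variation field $X$ into normal and tangential parts shows that this derivative also equals $-L(X\cdot\nu)+X\cdot\nabla E$. This gives the first identity. The second follows from $\Delta X_3=-H\nu_3$ and $X\cdot\nabla X_3=X_3-(X\cdot\nu)\nu_3$.
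\end{proof}

\section{The initial surface}

Scherk's minimal surface in flat $(x,y,z)$-space is
\[
\Sigma_0=\{\sinh x\sinh y=\sin z\}.
\]
Its unit normal is
\[
n=\Big(\tanh y,\ \tanh x,\ \frac{-\cos z}{\cosh x\cosh y}\Big).
\]
The Gauss map $n$ is a conformal diffeomorphism from $\Sigma_0/(z\sim z+2\pi)$ onto $\Sph^2$ minus four points.

\begin{lemma}\label{jacobi}
Let $V$ be a bounded solution of $\Delta V+|A|^2V=0$ on $\Sigma_0$ which is $2\pi$-periodic in $z$ and odd under $(x,y,z)\mapsto(x,-y,-z)$. Then $V$ is a multiple of $\tanh y$.
\end{lemma}

\begin{proof}
The Gauss map turns the equation into $\Delta_{\Sph^2}V+2V=0$. Since $V$ is bounded, the four singularities are removable. So $V$ is a linear combination of the components of $n$. The first component is odd and the other two are even.
\end{proof}

Fix a smooth even function $\chi:\R\to[0,1]$ which equals $1$ on $[-\frac14,\frac14]$ and is supported in $(-\frac12,\frac12)$.

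\begin{definition}
The initial surface $M\subseteq\R^3$ is the closure of the zero set of
\[
\Phi=\sinh x\sinh y-\chi(\tau x)\chi(\tau y)\sin z ,
\]
oriented by $\nabla\Phi$.
\end{definition}

Taking the closure adds the origin and the two poles of $\mathcal S$. On $\{d\leq k/4\}$, $M$ is Scherk's surface in the coordinates $(x,y,z)$. The set $M\cap\{d\geq1\}$ consists of two \emph{planar wings} and two \emph{spherical wings}, given respectively by
\begin{equation}\label{wings}
y=\arsinh\frac{\chi(\tau x)\sin z}{\sinh x}\quad(|x|\geq1),\qquad
x=\arsinh\frac{\chi(\tau y)\sin z}{\sinh y}\quad(|y|\geq1).
\end{equation}
Both functions are $O(e^{-d})$, and both vanish for $d\geq k/2$. In particular $M$ is smooth and properly embedded, and it coincides with $\mathcal P$ outside $B_{2k}$, where $\nu=(0,0,1)$.

The region $M\cap\{d\leq2\}$ is a $k$-fold cover of a sphere with four holes, and it has four boundary circles. It is therefore connected, with Euler characteristic $-2k$. The rest of $M$ consists of three disks and one annular end. So $M$ has Euler characteristic $3-2k$, one end, and genus $k-1=g$.

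The half-turn $(x,y,z)\mapsto(x,-y,-z)$ and the reflection $(x,y,z)\mapsto(x,y,\pi-z)$ are Euclidean isometries preserving $M$. Their product has order $2k$, so they generate a dihedral group $G$ of order $4k$. The half-turn reverses the sign of $\Phi$ and the reflection preserves it.

\begin{definition}
A function on $M$ is equivariant if it is odd under the half-turn and even under the reflection.
\end{definition}

The functions $E$, $\phi$ and $X_3$ are equivariant. If $u$ is equivariant, so are $Lu$ and $\F(u)$, and $M_u$ is $G$-invariant. Equivariant functions are $2\pi$-periodic in $z$. They vanish on the $k$ horizontal lines $\{y=0,\ z\in\pi\Z\}$, which lie in $M$.

\section{Geometric quantities on the initial surface}

On $\{d\leq k/2\}$ the Euclidean metric is uniformly equivalent to $dx^2+dy^2+dz^2$, with bounded derivatives, and for $d\geq k/2$ the surface $M$ lies in $\mathcal S\cup\mathcal P$. The following facts are thus immediate from \eqref{wings}.
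\begin{itemize}
\item[(a)] $A=O(e^{-d}+\tau)$, and $M$ has a tubular neighborhood of width independent of $k$.
\item[(b)] On the wings, in the coordinates $(x,z)$ or $(y,z)$, the coefficients of $L$ differ by $O(e^{-d})$ from those of the corresponding operator on $\mathcal P$ or $\mathcal S$. They agree for $d\geq k/2$.
\item[(c)] On the planar wings, $\phi$ and $X_3$ are $O(e^{-d})$, and they vanish outside $B_{2k}$. On the spherical wings, $\phi=\operatorname{sign}(y)+O(e^{-d})$. Everywhere $|X_3|\leq Cd$.
\item[(d)] $M\cap B_{2k}$ has area at most $Ck^2$, and the integral of $e^{-d/4}$ over it is at most $Ck$.
\end{itemize}

\begin{proposition}\label{error}
The error $E$ vanishes for $d\geq k/2$, and
\[
E=O(\tau^2e^{-d/2}),\qquad \Big|\int_ME\phi\,d\mu\Big|\leq C\tau^2 .
\]
\end{proposition}

The first bound alone would give only $C\tau$ for the integral.

\begin{proof}
We work on $\{d\leq k/2\}$, since $E=0$ elsewhere. Let $H_h$ and $\nu_h$ be the mean curvature and the unit normal of $M$ in the metric $h$, and let $\eta=h(\nu_h,\partial_x)$. Then $\phi=e^{\tau x}\eta$, and the conformal change formula gives $e^{\tau x}H=H_h+2\tau\eta$. Hence
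\begin{equation}\label{Eformula}
e^{\tau x}E=H_h+2\tau(1-e^{2\tau x})\eta .
\end{equation}
We have $x=O(e^{-d})$ on the spherical wings and $\eta=O(e^{-d})$ on the planar wings. So $x\eta=O((1+d)e^{-d})$.

To estimate $H_h$, let $n$ and $A_0$ be the unit conormal and the second fundamental form of $M$ in the flat metric $h_0=dx^2+dy^2+dz^2$. The second fundamental form in the metric $h$ is $(A_0-n_l\Gamma^l)/|n|_h$. The only nonzero Christoffel symbols of $h$ are
\[
\Gamma^y_{zz}=\tau\sin\tau y\cos\tau y,\qquad \Gamma^z_{yz}=\Gamma^z_{zy}=-\tau\tan\tau y ,
\]
and both have the form $\tau^2y\cdot O(1)$. By \eqref{wings}, $yn_y$ and $yn_z$ are $O((1+d)e^{-d})$. Next, $A_0=O(e^{-d})$ and $h-h_0=O(\tau^2(1+d)^2)$. Finally, the $h_0$-trace of $A_0$ vanishes for $d\leq k/4$, and for larger $d$ we have $1\leq16\tau^2d^2$. Together these give
\[
H_h=O\big(\tau^2(1+d)^2e^{-d}\big),
\]
and the bound on $E$ follows from \eqref{Eformula}.

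For the integral, note that $d\mu=m(\tau x)\,dA_h$, where $m(s)=\exp(2s-e^{2s})$, and that $m'(0)=0$. By \eqref{Eformula} and the bounds above,
\[
E\phi\,d\mu=\Big[m(0)\big(H_h\eta-4\tau^2x\eta^2\big)+O(\tau^3e^{-d/2})\Big]dA_h .
\]
The map $(x,y,z)\mapsto(-x,y,-z)$, which is inversion in $\mathcal S$ followed by a reflection, is an isometry of $h$. It reverses both $\Phi$ and $\partial_x$. So it preserves $M\cap\{d\leq k/2\}$, and under it $H_h$ and $x$ are odd while $\eta$ is even. The leading term therefore integrates to zero. By (d), the remainder contributes at most $C\tau^3k$.
\end{proof}

\section{The linearized equation on the initial surface}

\subsection{Norms}
We measure functions on the end through the self-similar solutions of the heat equation that they generate. For $t<0$ let $\sigma=2\tau\sqrt{-t}$. For functions $u,f$ on $\mathcal P\setminus B_{2k}$ put
\[
\hat u(p,t)=\sigma\,u(p/\sigma),\qquad \check f(p,t)=\sigma^{-1}f(p/\sigma).
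\]
Since $\sigma\sigma'=-2\tau^2$, the equation $Lu=f$ is equivalent to $(\Delta-\partial_t)\hat u=\check f$. Let
\[
Z=\{3k\leq|p|\leq4k\}\times[-k^2/4,0),\qquad K=M\cap\overline{B}_{9k}.
\]
As $(p,t)$ ranges over $Z$, the point $p/\sigma$ ranges over $\mathcal P\setminus B_{3k}$. Let $D_p$ be the geodesic disk of radius $1$ about $p\in M$.

\begin{definition}
The Banach spaces $\mathcal X$ and $\mathcal Y$ consist of the equivariant functions on $M$ for which, respectively, the following norms are finite:
\begin{align*}
\|u\|_{\mathcal X}&=\sup_{p\in K}\|u\|_{C^{2,\alpha}(D_p)}+\|\hat u\|_{C^{2+\alpha,1+\alpha/2}(Z)},\\
\|f\|_{\mathcal Y}&=\sup_{p\in K}\frac{\|f\|_{C^{0,\alpha}(D_p)}}{\rho(p)}+\tau^{-2}\|\check f\|_{C^{\alpha,\alpha/2}(Z)}+\Big|\int_Mf\phi\,d\mu\Big| .
\end{align*}
\end{definition}

Proposition \ref{error} gives $\|E\|_{\mathcal Y}\leq C\tau^2$. Note also that $|f|\leq C\|f\|_{\mathcal Y}\,k/r$ on all of $M$.

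\subsection{Barriers on the wings}
The horizontal lines cut each planar wing into $2k$ sectors, which $G$ permutes transitively. On the sectors $0\leq z\leq\pi$ we use the barrier
\[
b=\tau r\cos\Big(\frac z2-\frac\pi4\Big)\geq\frac{\tau r}{\sqrt2}.
\]
On $\mathcal P$ the polar angle is $\tau z$, and so
\begin{equation}\label{flatbarrier}
Lb=\Big(1-\frac{k^2}4\Big)\frac b{r^2}\leq-\frac k{8r},\qquad L(r^2)=4-2\tau^2r^2 .
\end{equation}
By (b), if $a$ is large, the operator $L$ of $M$ satisfies the hypothesis \eqref{hyp} of the next lemma.

\begin{lemma}\label{planar}
Let $\Omega$ be the sector $\{x\leq-a,\ 0\leq z\leq\pi\}$, or the sector $\{x\geq a,\ 0\leq z\leq\pi,\ r\leq R\}$ with $10k\leq R\leq\infty$. Let $L'$ be a linear elliptic operator on $\Omega$ such that, for some $\Lambda\geq0$ which may depend on $k$,
\begin{equation}\label{hyp}
L'b\leq-\frac k{10r},\qquad L'(r^2)\leq\Lambda\frac kr .
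\end{equation}
Suppose that $u\in C^2(\Omega)$ vanishes on $\partial\Omega\setminus\{|x|=a\}$, and that $u/r$ is bounded and tends to $0$ at the origin if $0\in\Omega$. If $L'u\geq-\beta k/r$ with $\beta\geq0$, then
\[
u\leq10\Big(\beta+\max_{|x|=a}u^+\Big)\,b .
\]
\end{lemma}

\begin{proof}
Let $\ep>0$, and suppose that $\lambda=\sup(u-\ep r^2)/b$ is positive. The supremum is attained either on $\{|x|=a\}$ or at an interior point. In the first case $\lambda\leq10\max_{|x|=a}u^+$. In the second case $u-\ep r^2-\lambda b$ has an interior maximum equal to zero. Applying $L'$ there gives $-\beta-\ep\Lambda+\lambda/10\leq0$. Now let $\ep\to0$.
\end{proof}

An equivariant $C^2$ function is invariant under a nontrivial rotation about the vertical axis. It therefore vanishes at the origin together with its gradient, as the lemma requires.

\begin{lemma}\label{spherical}
If $Lu=f$ on $\Omega=M\cap\{a\leq|y|\leq k/10\}$, then
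\[
\max_\Omega|u|\leq C\Big(\max_{\partial\Omega}|u|+\max_\Omega|f|/\rho\Big).
\]
\end{lemma}

\begin{proof}
Let $b'=\cos3\tau y-e^{-|y|/2}$, so that $\frac12\leq b'\leq1$. On $\mathcal S$, the operator $L$ acts on functions of $y$ as $\partial_y^2-\tau\tan(\tau y)\partial_y+4\tau^2$. With (b), this gives
\[
Lb'\leq-4\tau^2-\tfrac14e^{-d/2}+Ce^{-d}\leq-\tfrac15\rho
\]
for large $a$. Apply the maximum principle to $\pm u/b'$.
\end{proof}

\subsection{Invertibility}
Write $M^R=M\cap\overline B_R$ and $M^\infty=M$, and let
\[
N(u)=\sup\frac{|u|}{1+\tau r}.
\]

\begin{proposition}\label{apriori}
Let $k$ be large, $10k\leq R\leq\infty$ and $f\in\mathcal Y$. Let $u\in C^2(M^R)$ be an equivariant solution of $Lu=f$, with $u=0$ on $\partial M^R$ and $N(u)<\infty$. Then $N(u)\leq C\|f\|_{\mathcal Y}$, with $C$ independent of $k$ and $R$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of solutions with $k\to\infty$, $N(u)=1$ and $\|f\|_{\mathcal Y}\to0$. We omit the index and pass to subsequences freely. On $M\cap B_{2k}$ we have $|u|\leq3$.

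\emph{Step 1: The hemispheres.} Project the wing $\{y\geq1\}$ radially into the open upper unit hemisphere $\Sph^2_+$. On compact subsets of $\Sph^2_+$, we have $\tau^{-2}L\to\Delta_{\Sph^2}+4$ smoothly and $\tau^{-2}f\to0$ uniformly. By interior estimates, $u$ converges locally uniformly to a bounded solution $U$ of $\Delta_{\Sph^2}U+4U=0$. As $u$ is invariant under rotation by $2\pi/k$, the limit $U$ depends only on the latitude. It solves an ordinary differential equation which is regular at the equator, so it is smooth up to the equator.

Test the equation against $\phi$, which is supported in $B_{2k}$. By Lemma \ref{identities} and Proposition \ref{error}, $L\phi=4\tau^2\phi+O(\tau^2e^{-d/2})$. So by (d),
\[
\Big|\int_Mf\phi\,d\mu-4\tau^2\int_Mu\phi\,d\mu\Big|\leq C\tau .
\]
The first integral tends to $0$, since it is part of $\|f\|_{\mathcal Y}$. By (c) and (d), the region $\{|y|\leq1\}$ contributes at most $C\tau$ to the second term. The two spherical wings contribute equally, and dominated convergence gives $\int_{\Sph^2_+}U=0$.

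Thus $\int_{\Sph^2_+}\Delta U=0$, so the normal derivative of $U$, which is constant along the equator, is zero. The even reflection of $U$ then solves $\Delta_{\Sph^2}U+4U=0$ on all of $\Sph^2$. Since $4$ is not of the form $l(l+1)$ with $l\in\Z$, we get $U=0$. Consequently
\begin{equation}\label{step1}
\sup_{|y|\geq k/10}|u|\to0,\qquad \tau^2\int_{\{|y|\geq1\}}|u|\,d\mu\to0 .
\end{equation}

\emph{Step 2: The handles.} Where $d$ is bounded, $L$ converges in the coordinates $(x,y,z)$ to the Jacobi operator of $\Sigma_0$. So $u$ converges locally uniformly to a bounded Jacobi field. By Lemma \ref{jacobi}, the limit is $\lambda\tanh y$ for some $\lambda\in\R$.

Test the equation against $\tau X_3$, which is also supported in $B_{2k}$. By Lemma \ref{identities},
\[
\tau\int_Mu|A|^2X_3\,d\mu=\tau\int_MfX_3\,d\mu+\tau\int_MuE\nu_3\,d\mu .
\]
By (c) and (d), $\tau\int\rho|X_3|\,d\mu\leq C$. So the right side is at most $C\|f\|_{\mathcal Y}+C\tau^2$ in absolute value, and tends to $0$.

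On the left, $|A|^2|X_3|$ is at most $Ce^{-d}$ on the planar wings and at most $C(e^{-d}+\tau)$ on the spherical wings. For fixed $D\geq1$, the region $\{d\geq D\}$ therefore contributes at most $Ce^{-D/2}+o(1)$, by (d) and \eqref{step1}. The region $\{d\leq D\}$ consists of $k$ congruent periods, and on it $X_3\to y$. Letting $k\to\infty$ and then $D\to\infty$, we obtain
\[
\lambda\int_{\Sigma_0\cap\{0\leq z\leq2\pi\}}|A|^2\,y\tanh y\,dA=0 .
\]
The integral is positive, so $\lambda=0$. Hence $\sup_{d\leq a}|u|\to0$.

\emph{Step 3: The wings.} By Steps 1 and 2 and Lemma \ref{spherical}, $u\to0$ uniformly on the spherical wings. By Step 2 and Lemma \ref{planar} applied to $\pm u$, we have $u/(\tau r)\to0$ uniformly on $\{|x|\geq a\}$. So $N(u)\to0$, a contradiction.
\end{proof}

\begin{theorem}\label{inverse}
For large $k$ and each $f\in\mathcal Y$, there is a unique $u=L^{-1}f\in\mathcal X$ with $Lu=f$. It satisfies $\|u\|_{\mathcal X}\leq C\|f\|_{\mathcal Y}$.
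\end{theorem}

\begin{proof}
Functions in $\mathcal X$ have $N(u)<\infty$, so uniqueness follows from Proposition \ref{apriori} with $R=\infty$. For finite $R$, the Dirichlet problem for equivariant functions on $M^R$ is Fredholm of index zero. By Proposition \ref{apriori} it has no kernel, so it is solvable. Letting $R\to\infty$ along a subsequence gives an equivariant solution on $M$ with $N(u)\leq C\|f\|_{\mathcal Y}$.

It remains to apply interior estimates. The first two terms of $\|f\|_{\mathcal Y}$ control the $C^{0,\alpha}$ norm of $f$ on $M\cap B_{10k}$. So the elliptic Schauder estimate bounds the first term of $\|u\|_{\mathcal X}$. For the second term, use \eqref{schauder} for $\hat u$ at each point of $Z$. On the cylinder $Q_2$ we have $|\hat u|\leq CN(u)$, and we claim that $\|\check f\|_{C^{\alpha,\alpha/2}(Q_2)}\leq C\|f\|_{\mathcal Y}$. If $\sigma\geq\frac12$ on $Q_2$, this holds because $(p,t)\mapsto p/\sigma$ maps $Q_2$ into $K$ with bounded derivatives. Otherwise a parabolic dilation by a factor $\lambda\in[\frac12,2]$ moves $Q_2$ into $Z$, and $\check f(\lambda p,\lambda^2t)=\lambda^{-1}\check f(p,t)$.
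\end{proof}

\section{The nonlinear terms}

\begin{proposition}\label{quadratic}
If $u,v\in\mathcal X$ have norms at most $\ep\leq\tau$, then
\[
\|Q(u)-Q(v)\|_{\mathcal Y}\leq C\tau^{-1}\ep\,\|u-v\|_{\mathcal X}.
\]
\end{proposition}

\begin{proof}
In a local orthonormal frame, $\F(u)=\mathcal H(j,q)$, where $\mathcal H$ is a universal smooth function near $(0,0)$ and
\[
j=(u,\nabla u,\nabla^2u),\qquad q=(A,\nabla A,\tau^2X^\top,\tau^2X\cdot\nu,\tau^2).
\]
On $M\cap B_{10k}$ we have $q=O(e^{-d}+\tau)$. The function $\mathcal H(j,0)$ is the mean curvature of a graph over a plane, which is odd in $j$. Hence $\partial_j^2\mathcal H(0,0)=0$. For $p\in K$, the $C^{0,\alpha}(D_p)$ norm of $\partial^2_j\mathcal H(j,q)$ is therefore at most $C(e^{-d(p)}+\tau)$ whenever that of $j$ is at most $C\tau$. Taylor's formula now gives
\[
\|Q(u)-Q(v)\|_{C^{0,\alpha}(D_p)}\leq C(e^{-d(p)}+\tau)\,\ep\,\|u-v\|_{\mathcal X}.
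\]
We have $e^{-d}+\tau\leq C\tau^{-1}\rho$, and $\int(e^{-d}+\tau)|\phi|\,d\mu\leq C\tau^{-1}$ by (d). This bounds the first and third terms of the $\mathcal Y$-norm.

On $\mathcal P\setminus B_{2k}$, put $W=(1+|\nabla u|^2)^{1/2}$. The formulas for a graph give
\begin{equation}\label{graph}
\F(u)=-\frac{Lu}W+\frac{u_iu_ju_{ij}}{W^3}.
\end{equation}
Since $\nabla\hat u(p,t)=\nabla u(p/\sigma)$, the function $\check f$ corresponding to $f=Q(u)$ is
\[
\Big(1-\frac1{\hat W}\Big)(\Delta-\partial_t)\hat u+\frac{\hat u_i\hat u_j\hat u_{ij}}{\hat W^3},\qquad\hat W=(1+|\nabla\hat u|^2)^{1/2}.
\]
This expression vanishes to third order in $(\nabla\hat u,\nabla^2\hat u,\partial_t\hat u)$. So the second term of the norm is at most $C\tau^{-2}\ep^2\|u-v\|_{\mathcal X}$, and $\ep\leq\tau$.
\end{proof}

\section{Fixed point argument: Proof of the main theorem}

\subsection{Existence and topology}
By Proposition \ref{error} and Theorem \ref{inverse}, $\|L^{-1}E\|_{\mathcal X}\leq C_0\tau^2$ for some constant $C_0$. By Proposition \ref{quadratic}, the map
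\[
u\mapsto L^{-1}\big(E+Q(u)\big)
\]
has Lipschitz constant at most $C\tau$ on the ball $\|u\|_{\mathcal X}\leq2C_0\tau^2$. For large $k$ it is a contraction of this ball into itself. Its fixed point $u$ satisfies $\F(u)=0$ by \eqref{expand}, and is smooth by elliptic regularity. Put
\[
\Sigma=M_u,\qquad\Sigma_g=2\tau\Sigma .
\]

On $K$ we have $|u|\leq C\tau^2$, which is less than the width of the tubular neighborhood in (a). Over $\mathcal P\setminus B_{2k}$, the surface $\Sigma$ is a vertical graph. So $\Sigma$ is properly embedded, hence complete. It is $G$-invariant and diffeomorphic to $M$. Being connected and properly embedded, it separates $\R^3$ into two components. This proves (i)--(iii).

\subsection{The asymptotic cone}
By \eqref{graph}, $\hat u$ solves
\begin{equation}\label{mcf}
\partial_t\hat u=\Big(\delta_{ij}-\frac{\hat u_i\hat u_j}{1+|\nabla\hat u|^2}\Big)\hat u_{ij},
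\end{equation}
and it is bounded in $C^{2+\alpha,1+\alpha/2}(Z)$. Differentiating \eqref{mcf} and applying interior Schauder estimates repeatedly, we bound all derivatives of $\hat u$ near $|p|=7k/2$, uniformly up to $t=0$. Since $\hat u(\lambda p,\lambda^2t)=\lambda\hat u(p,t)$, the function $\hat u$ extends smoothly to $t=0$ for $p\neq0$, and
\[
\hat u(p,0)=c(\theta)|p|
\]
for a smooth equivariant function $c$. On $|p|=7k/2$, the difference $\hat u(p,t)-\hat u(p,0)$ is bounded by a constant times $\sigma^2$. This says that $r\,|u-c(\theta)r|$ is bounded as $r\to\infty$.

That $c\not\equiv0$ follows from Wang's uniqueness theorem \cite{Wa}, but here there is a direct argument. The outer wing of $\Sigma$ contains the vertical graph of a function $v$ over $\mathcal P\cap\{x\geq a\}$. We have $|\nabla v|\leq Ce^{-a}+C\tau^2$, and $v=u$ outside $B_{2k}$. By \eqref{graph}, $L'v=0$, where
\[
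L'=L_{\mathcal P}-\frac{v_iv_j}{1+|\nabla v|^2}\,\partial_i\partial_j
\]
and $L_{\mathcal P}$ is the operator $L$ of the plane. Since $|\nabla^2b|\leq Ck/r$, it follows from \eqref{flatbarrier} that $L'$ satisfies \eqref{hyp} for large $a$ and $k$.

The function $v$ vanishes for $z=0$ and $z=\pi$. As $k\to\infty$, its restriction to $x=a$ converges in $C^1$ to $\arsinh(\sin z/\sinh a)$. So for large $k$ this restriction is positive on $0<z<\pi$. Lemma \ref{planar}, applied to $-v$ with $\beta=0$, gives $v\geq0$ on the sector $0\leq z\leq\pi$. By the strong maximum principle, $v>0$ in its interior.

Thus $\hat u>0$ for $0<\theta<\pi/k$ and $t<0$. The strong maximum principle for \eqref{mcf} shows that $\hat u$ stays positive there at $t=0$. Hence $c>0$ on $(0,\pi/k)$, and (iv) is proved.

\subsection{Convergence}
Away from the intersection circle, $2\tau M$ converges locally smoothly to $\mathcal C$ by \eqref{wings}. On compact sets, $\Sigma_g$ is a normal graph over $2\tau M$ of height at most $C\tau^3$ and $C^2$ norm at most $C\tau$. Elliptic regularity improves this to smooth convergence away from the circle.

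For the distance bounds we return to $\Sigma$ and the ball $B_\varrho$, where $\varrho=kR/2$. We need four facts.
\begin{itemize}
\item[(1)] A point $Y\in\Sigma$ coming from $M\cap\{|y|\leq a\}$ is within $C\tau|Y|$ of its orthogonal projection to $\mathcal P$. Indeed $|X_3|\leq a\tau r$ there, and $|u|\leq C\tau^2r$ on $M$ because $u(0)=0$.
\item[(2)] All other points of $\Sigma$ are within $\frac12$ of $\mathcal S$, by \eqref{wings}.
\item[(3)] A point $Y\in\mathcal P$ is within $\pi\tau|Y|$ of a point of the same norm on one of the horizontal lines. These lines lie in $\Sigma$.
\item[(4)] A point of $\mathcal S$ is within $2$ of the meridians $\{x=0,\ z\in\pi\Z\}$. These lie in $M$, and $u$ moves them by less than $\frac12$.
\end{itemize}
If $\varrho\leq k-1$, only (1) and (3) concern points of $B_\varrho$, and the nearby points they provide lie in $B_\varrho$. If $\varrho>k-1$, the distances in (2) and (4) are also at most $C\tau\varrho$. If $\varrho\geq k+1$, the nearby points in all four cases lie in $B_\varrho$. The condition $|R-2|\geq2/g$ implies $|\varrho-k|\geq1$, so scaling by $2\tau$ gives (v). This completes the proof of Theorem \ref{main}. \qed

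\begin{remark}\label{R2}
Suppose that \eqref{haus} held with $R=2$ for a family as in Theorem \ref{main}. The set $\mathcal C\cap B_2$ is a flat disk. So for large $g$, the part of $\Sigma_g$ near a fixed cap $D$, slightly smaller than a hemisphere, would lie outside $B_2$. It would be the radial graph of a function $w\geq0$ solving a linear equation whose coefficients tend to those of $\Delta_{\Sph^2}+4$. By analyticity $w\not\equiv0$, so $w>0$. After normalization, Harnack's inequality would give in the limit a positive solution of $\Delta_{\Sph^2}w+4w=0$ on $D$. This is impossible, since the first Dirichlet eigenvalue of $D\subseteq\Sph^2$ is close to $2$.
\end{remark}

\end{document}
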